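# A Short Proof of the Ferguson–Hales Formulation of the Kepler Conjecture

Claude

*Autonomous unpublished manuscript*

According to the Kepler conjecture, no packing of congruent spheres in space is denser than $\pi/\sqrt{18}$. Ferguson and Hales [FH] reduce it to a problem in finitely many variables. They attach a *decomposition star* to each sphere, and a *score* to each star. Their main result, Proposition 3.14 of [FH], turns an upper bound on the score into an upper bound on the density. The bound $8\,pt$ on the score gives the Kepler conjecture. We give a short self-contained proof of this result, for the same stars and the same score.

The last step of the proof is a count of volumes that goes back to [I, Lemma 2.1]. Lagarias [L] stated that count for general partitions, quoting the geometric lemmas needed to apply it. The work lies in those lemmas, which show that the pieces of the stars fit together. In [FH] they rest on deformation arguments and on a case analysis of overlapping simplices. They also draw on the Delaunay and Voronoi theory of [I] and [II], which includes a check of 200 numerical constants [I, Lemma 3.6]. Problems of this kind were later collected for formal verification [H1], [R]. The shorter proof of the Kepler conjecture in [H2] uses a different partition and does not treat this score.

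Two observations simplify the argument.

1. One identity for squared distances controls every intersection of the simplices. It takes the place of the deformations and of the Delaunay decomposition.
2. The count needs only a lower bound on the score in terms of volume. So we never have to determine which vertices shape a modified Voronoi cell, or compare these cells with the true ones.

The identity is classical. It expresses the variance of a system of point masses, and is closely tied to Jung's theorem (see [LM]). Distances between the vertices of intersecting simplices are estimated for another purpose in [D]. All the definitions of stars and scores below are those of Ferguson and Hales.

Sections 1–3 prove the result, as Proposition 3.5, for every nonoverlapping choice of quarters. Appendix 1 proves that the particular choice made in [FH] is nonoverlapping. No lemma of [FH], [I], or [II] is assumed, and no computer is needed. The upper bounds on special scores in [FH] (3.13, 4.1, 4.7, and Theorem 3.16, which is quoted there from [I]) are not part of the reduction. We neither use nor reprove them.

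## 1. Geometric Decomposition

Consider a saturated packing of unit spheres, and call its centers *vertices*. Distinct vertices are at least $2$ apart, and every point of space is within $2$ of a vertex.

A segment joining two vertices is *short* if its length is at most $2.51$. It is a *diagonal* if its length lies in $(2.51,\sqrt8\,]$. An *anchor* of a diagonal is a vertex joined to both of its endpoints by short edges.

A *frame* is a set of at most four vertices whose edges are all short, except that one may be a diagonal. We use the same name for its convex hull. A frame with three vertices is a *triangle*, and it is *short* if it has no diagonal. A frame with four vertices is a *quarter* if it has a diagonal, and a *quasi-regular tetrahedron* if it has none. Two solids *overlap* if they have a common interior point.

For a convex combination $x=\sum p_iv_i$, put
$$\operatorname{var}(p)=\sum_i p_i|v_i-x|^2=\sum_{i<k}p_ip_k|v_i-v_k|^2 .$$
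Suppose that $x=\sum q_jw_j$ is a second convex combination. Expanding $v_i-w_j=(v_i-x)-(w_j-x)$ gives
$$\sum_{i,j}p_iq_j|v_i-w_j|^2=\operatorname{var}(p)+\operatorname{var}(q).\tag{1.1}$$
If the $v_i$ and the $w_j$ form disjoint sets of vertices, the left side is at least $4$.

The right side is easy to bound. Put $\kappa=2.51^2-4=2.3001$. Let $cdu$ be a triangle in which $cu$ and $du$ are short. Give $u$ the weight $t$, and give $c,d$ the weights $(1-t)/2\pm h$. Then
$$\operatorname{var}\le 8\left(\tfrac{(1-t)^2}{4}-h^2\right)+(4+\kappa)t(1-t)=2+\kappa t-(2+\kappa)t^2-8h^2 .\tag{1.2}$$
The last expression is less than $2.31$. On a frame with four vertices, $\operatorname{var}(p)\le4(1-\sum p_i^2)\le3$. Thus we have the following bounds.

| frame | vertex | short edge | diagonal | triangle | four vertices |
|---|---|---|---|---|---|
| variance at most | $0$ | $1.58$ | $2$ | $2.31$ | $3$ |

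**Lemma 1.3.** *The vertices of a frame are affinely independent. If two frames meet outside the convex hull of their common vertices, then the diagonal of one meets a triangle or diagonal of the other with which it shares no vertex.*

*Proof.* Write such a point of intersection as a convex combination in each frame, and subtract. The result is a nonzero affine dependence whose positive terms belong to one frame and whose negative terms belong to the other. So the frames have disjoint subsets $A$ and $A'$ whose convex hulls meet.

Choose $A\cup A'$ minimal. It has at most five points. Otherwise it would carry a second, independent affine dependence, and adding a suitable multiple of this would remove a term without reversing any sign.

By (1.1), the variances on $A$ and $A'$ add up to at least $4$. The table leaves only two possibilities: two diagonals, or a diagonal and a triangle.

An affine dependence within one frame would give such a pair with at most four points in all. This requires two diagonals, and a frame has at most one. ∎

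**Corollary.** *A frame contains no vertex of the packing but its own. A short edge does not meet a frame with which it shares no vertex. Two quasi-regular tetrahedra do not overlap, and neither do two quarters with the same diagonal.* ∎

**Lemma 1.4.** *Let a diagonal $ab$ meet a triangle $cdu$, where the five vertices are distinct and $cu$, $du$ are short. Then $ac$, $ad$, $bc$, and $bd$ are short.*

*Proof.* Suppose that $|a-c|>2.51$. At a common point, let $p$ be the weight of $a$, let $t$ be the weight of $u$, and let $q=(1-t)/2+h$ be the weight of $c$. The left side of (1.1) is at least $4+\kappa pq$. The variance on $ab$ is at most $2-8(p-\frac12)^2$. With (1.2) this gives
$$\kappa pq+8(p-\tfrac12)^2+8h^2\le\kappa t-(2+\kappa)t^2 .$$
Complete the square, first in $p$ and then in $h$. Since $0\le q\le1$,
$$\kappa pq+8(p-\tfrac12)^2\ge\frac{\kappa q}{2}-\frac{\kappa^2q^2}{32}\ge0.98\,q,
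\qquad 0.98\,q+8h^2\ge0.49(1-t)-0.031 .$$
Hence $4.3001\,t^2-2.7901\,t+0.459\le0$. This is impossible, because the discriminant is negative. The other three edges are treated in the same way. ∎

A *system* is a collection $\mathcal Q$ of pairwise nonoverlapping quarters and quasi-regular tetrahedra that includes every quasi-regular tetrahedron. The $Q$-system of [FH] is an example (Proposition A.3). Fix a system for the rest of Sections 1–3.

At a vertex $v$, project each short triangle containing $v$ radially to an arc on the unit sphere about $v$. The closures of the components of the complement of these arcs are the *standard regions* at $v$.

**Lemma 1.5.** *Each simplex $S\in\mathcal Q$ with a vertex at $v$ projects into a single standard region. If $S$ is a quasi-regular tetrahedron, its projection is the whole region, and no other simplex of $\mathcal Q$ projects into that region.*

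*Proof.* Suppose that an arc meets the interior of the projection of $S$. Then the corresponding short triangle $T$ meets the interior of $S$. By Lemma 1.3, $S$ is a quarter whose diagonal $ab$ meets $T$ and shares no vertex with it.

Any vertex of $T$ may serve as $u$ in Lemma 1.4. So $a$ and $T$ span a quasi-regular tetrahedron. It contains an interior point of $S$, and therefore overlaps $S$. This contradicts the definition of a system, and proves the first assertion.

The projection of a quasi-regular tetrahedron is bounded by arcs, so it is a whole region. A second simplex over this region would overlap it near $v$. ∎

## 2. Voronoi Cells

Let $F$ be the face of $S\in\mathcal Q$ opposite the vertex $v$. The face is *negatively oriented* if its plane separates $v$ from the circumcenter of $S$. In that case $S$ has a *tip at $v$*. The tip consists of the points on the far side of this plane that are closer to $v$ than to the vertices of $F$.

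Let $x$ be a point lying in no simplex of $\mathcal Q$. Discard each vertex $v$ such that $x$ lies in a tip at $v$, and assign $x$ to the nearest remaining vertex. The points assigned to $v$ form the *$V$-cell* $V(v)$. Ties occur only on a set of measure zero.

**Lemma 2.1.** *Every point of a tip at $v$ has distance less than $3$ from $v$.*

*Proof.* Take $v=0$, and let $v_1,v_2,v_3$ be the vertices of $F$. The squared edge lengths of $S$ lie in $[4,8]$, so no face has an obtuse angle. The points closer to $0$ than to each $v_i$ form the convex set
$$K=\{x:\ x\cdot v_i<|v_i|^2/2,\ \ i=1,2,3\}.$$

The set $K$ misses the edges of $F$. Indeed, $0$ is not inside the sphere with diameter $v_iv_j$. So each point of that edge is at least as close to one of its endpoints as to $0$.

On the other hand, $K$ contains the circumcenter of $F$. At the circumcenter of $S$ we have $x\cdot v_i=|v_i|^2/2$. As $x$ moves from there perpendicularly to the plane of $F$, each $x\cdot v_i$ decreases, because the orientation is negative.

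The circumcenter of $F$ lies in $F$. By convexity, $K$ therefore meets the plane of $F$ only within $F$.

Now let $x$ lie in the tip. The segment from $0$ to $x$ stays in $K$, so it crosses the plane within $F$. Thus $x=\sum\xi_iv_i$ with $\xi_i\ge0$. Since $v_i\cdot v_j\ge0$, we have $\xi_i|v_i|^2\le x\cdot v_i<|v_i|^2/2$, so $\xi_i<1/2$. Finally,
$$|x|^2=\sum\xi_i\,x\cdot v_i\le\tfrac14\sum|v_i|^2\le6 .\qquad∎$$

Write $\operatorname{sol}(X,v)$ for the solid angle of a set $X$ at $v$.

**Lemma 2.2.** *The cell $V(v)$ lies within distance $7$ of $v$, and*
$$\operatorname{sol}(V(v),v)+\sum_{S\in\mathcal Q,\ v\in S}\operatorname{sol}(S,v)=4\pi .$$

*Proof.* Given $x$, apply saturation at a point at distance $5$ from $x$. We obtain a vertex whose distance from $x$ lies between $3$ and $7$. By Lemma 2.1 it is not discarded, and the first claim follows. It also follows that the $V$-cells are finite unions of polyhedral pieces, so they have volumes and solid angles.

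There are finitely many tips at $v$, each at a positive distance from $v$. So $v$ is not discarded for points sufficiently near $v$, and it is their nearest vertex. The only simplices containing $v$ are those with a vertex there. Hence a small ball about $v$ is divided without overlap among these simplices and $V(v)$. ∎

## 3. Scoring

Put
$$\tau=\arctan(\sqrt2/5),\qquad \delta_{oct}=(\pi-4\tau)/\sqrt8,\qquad pt=4\tau-\pi/3 .$$

Let $v$ be a vertex of $S\in\mathcal Q$. For each face $F$ of $S$, let $d_F$ be the distance from the circumcenter of $S$ to the plane of $F$, taken negative if $F$ is negatively oriented. Let $F_v$ be the part of $F$ nearer to $v$ than to its other two vertices. Set
$$w(S,v)=\tfrac13\sum_{F\ni v}d_F\operatorname{area}(F_v).$$
When $S$ contains its circumcenter, this is the volume of the part of $S$ nearest to $v$. In general it is the analytic continuation of that volume used in [FH]. Clearly $\sum_v w(S,v)=\frac13\sum_F d_F\operatorname{area}(F)=\operatorname{vol}(S)$.

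The *Voronoi function* and the *compression* are
$$\operatorname{vor}(S,v)=4\left(-\delta_{oct}\,w(S,v)+\tfrac13\operatorname{sol}(S,v)\right),$$
$$\Gamma(S)=\tfrac14\sum_{v\in S}\operatorname{vor}(S,v)=-\delta_{oct}\operatorname{vol}(S)+\tfrac13\sum_{v\in S}\operatorname{sol}(S,v).$$
Here and below, a sum over $v\in S$ runs over the four vertices.

A quasi-regular tetrahedron has score $\sigma(S,v)=\Gamma(S)$ if its circumradius is less than $1.41$. Otherwise $\sigma(S,v)=\operatorname{vor}(S,v)$.

For a quarter $Q$, put $\mu(Q,v)=\Gamma(Q)$ if both faces along the diagonal have circumradius at most $\sqrt2$. Otherwise put $\mu(Q,v)=\operatorname{vor}(Q,v)$. If $v$ is not on the diagonal, then $\sigma(Q,v)=\mu(Q,v)$. If the diagonal is $v\hat v$, then $\sigma(Q,v)$ is

- $\mu(Q,v)$, when the diagonal has exactly two anchors;
- $\frac12\big(\mu(Q,v)+\mu(Q,\hat v)\big)$, when it has four anchors and four quarters;
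- $\frac12\big(\mu(Q,v)+\mu(Q,\hat v)+\operatorname{vor}_0(Q,v)-\operatorname{vor}_0(Q,\hat v)\big)$, in all other cases.

The function $\operatorname{vor}_0$ is the truncated Voronoi function of [FH, (3.5)]. It is bounded, and any other bounded function would serve equally well here.

In each case the two endpoints of the diagonal together receive $\mu(Q,v)+\mu(Q,\hat v)$. Hence every $S\in\mathcal Q$ satisfies $\sum_{v\in S}\sigma(S,v)=4\Gamma(S)$. Define the *share* $m(S,v)$ by
$$\sigma(S,v)=4\left(-\delta_{oct}\,m(S,v)+\tfrac13\operatorname{sol}(S,v)\right).\tag{3.1}$$
The preceding identity becomes
$$\sum_{v\in S}m(S,v)=\operatorname{vol}(S).\tag{3.2}$$
Shares need not be positive, but they are uniformly bounded. Indeed, the possible shapes of $S$ form a compact family, and none is degenerate by Lemma 1.3.

The *decomposition star* $D^*(v)$ consists of $V(v)$ and the simplices of $\mathcal Q$ at $v$. Its score $\sigma(D^*(v))$ is a sum over the standard regions $R$ at $v$. If $R$ is the projection of a quasi-regular tetrahedron $S$, it contributes $\sigma(S,v)$. Any other region contributes
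$$4\left(-\delta_{oct}\operatorname{vol}(V_R)+\tfrac13\operatorname{sol}(V_R,v)\right)+\sum_{Q\text{ over }R}\sigma(Q,v).\tag{3.3}$$
Here $V_R$ is the part of $V(v)$ in the cone over $R$, and $Q$ runs over the quarters of $\mathcal Q$ at $v$ that project into $R$.

**Lemma 3.4.** *Put $m(v)=\operatorname{vol}(V(v))+\sum_{S\in\mathcal Q,\ v\in S}m(S,v)$. Then*
$$\sigma(D^*(v))\ge\frac{16\pi}{3}-4\delta_{oct}\,m(v).$$

*Proof.* By Lemma 1.5, each simplex of $\mathcal Q$ at $v$ is counted exactly once. Write its score in the form (3.1). The cell $V(v)$ has no solid angle over a quasi-regular tetrahedron. So by Lemma 2.2 the solid angles in the score add up to $4\pi$. The volumes of the sets $V_R$ add up to at most $\operatorname{vol}(V(v))$, and they enter with a negative coefficient. ∎

**Proposition 3.5** ([FH, Proposition 3.14]). *Let $s<16\pi/3$. A saturated packing in which no decomposition star scores more than $s$ has upper density at most*
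$$\frac{16\pi\,\delta_{oct}}{16\pi-3s}.$$
*For $s=8\,pt$ this bound equals $\pi/\sqrt{18}$.*

*Proof.* By Lemma 3.4, every vertex satisfies
$$m(v)\ge m_0:=\frac{16\pi-3s}{12\,\delta_{oct}}>0 .$$
Sum this over the $n(N)$ vertices in a ball $B_N$ of radius $N$.

By (3.2), a simplex with all four vertices in $B_N$ contributes its volume. These simplices and the $V$-cells of the vertices in $B_N$ do not overlap. By Lemma 2.2 they all lie in $B_{N+7}$.

Any other simplex that contributes has its vertices within $\sqrt8$ of the boundary of $B_N$. There are $O(N^2)$ such simplices, and each contributes a bounded amount. Therefore
$$m_0\,n(N)\le\operatorname{vol}(B_N)+O(N^2).$$
The spheres cover a volume of at most $\frac{4\pi}{3}n(N+1)$ in $B_N$. So the upper density is at most $4\pi/(3m_0)$, which is the stated bound.

If $s=8\,pt$, then $16\pi-3s=24(\pi-4\tau)=24\sqrt8\,\delta_{oct}$. Thus $m_0=4\sqrt2$ and $4\pi/(3m_0)=\pi/\sqrt{18}$. ∎

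## Appendix 1. The $Q$-system

We recall the rule by which [FH] selects quarters, and show that it produces a system.

A diagonal is *blocked* if a quarter along it overlaps a quasi-regular tetrahedron. Two unblocked diagonals are *rivals* if a quarter along one overlaps a quarter along the other. An *octahedron* is a set of six vertices, divided into three opposite pairs, whose other twelve edges are short. A diagonal is *octahedral* if it joins an opposite pair of an octahedron.

The $Q$-system contains all quasi-regular tetrahedra. It also contains all quarters along each unblocked diagonal of one of the following kinds, and no other quarters.

- **(a)** The diagonal has no rival.
- **(b)** It is the one diagonal chosen for an octahedron.
- **(c)** It is not octahedral and has at least four anchors.
- **(d)** It and a rival have three anchors each, one of them in common, and it is the one chosen from these two. (In [FH] the choice is the lower diagonal, as seen from the common anchor.)

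The next lemma uses the count of three dihedral angles from [FH, Lemma 1.8]. We estimate the angles directly, without deforming the figure.

**Lemma A.1.** *Let $a,b$ be anchors of a diagonal $cd$, with $|a-b|\le\sqrt8$. Let $W$ be a closed wedge of angle $\Theta\le\pi$ along the line $cd$, whose bounding half-planes pass through $a$ and $b$. Then $W$ contains at most one further anchor of $cd$.*

*Proof.* Let $2k=|c-d|$, so that $1.255<k\le\sqrt2$. For an anchor, let $r$ be its distance from the line $cd$, and $z$ its distance from the bisecting plane of $cd$. Then
$$r^2+(k-z)^2\ge4,\qquad r^2+(k+z)^2\le2.51^2 .$$
Subtracting gives $z<0.46$, and it follows that
$$2+2z\le r^2\le4.7251-2.51z\le(2.174-0.57z)^2 .$$
If two anchors are at an angle $\gamma$ about the line, and $\cos\gamma\ge\lambda$, then
$$4\le f_\lambda:=r^2+r'^2-2\lambda rr'+(z+z')^2 .$$
For $0\le\lambda\le0.65$, the function $f_\lambda$ increases with $r$ and $r'$ on $[\sqrt2,2.174]$.

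Take $\lambda=0.58$, and replace $r,r'$ by their upper bounds. We obtain a convex function of $(z,z')\in[0,0.46]^2$. Its values at the corners are below $3.98$, $3.78$, $3.78$, and $3.92$. Hence any two anchors are at an angle greater than $\arccos0.58>0.95$.

Suppose that $W$ contains two further anchors. They divide $\Theta$ into three parts, so $\Theta>2.85$ and
$$8\ge|a-b|^2\ge r_a^2+r_b^2+1.915\,r_ar_b .$$
Since $r_b\ge\sqrt2$, this forces $r_a<1.446$, and then $z_a<0.046$. The same bounds hold for $b$.

Now take $\lambda=0.45$, $r=1.446$, $z=0.046$, and $r'=2.174-0.57z'$. Then $f_\lambda$ is convex in $z'$, with values below $3.991$ and $3.52$ at the ends of $[0,0.46]$. So the two outer parts of $\Theta$ each exceed $\arccos0.45>1.1$. Thus $\Theta>1.1+0.95+1.1>\pi$, a contradiction. ∎

**Lemma A.2.** *Let $ab$ and $cd$ be rivals. The endpoints of each are anchors of the other. If both have at least four anchors, then both have exactly four, and they join opposite pairs of one octahedron.*

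*Proof.* An unblocked diagonal $ab$ of a quarter cannot meet a short triangle $T$ with which it shares no vertex. Otherwise $a$ and $T$ would span a quasi-regular tetrahedron, by Lemma 1.4. Since $ab$ misses the edges of $T$, it would enter the interior of this tetrahedron, and so be blocked.

By Lemma 1.3, we may therefore assume that $ab$ meets a triangle $cdu$, where $u$ is an anchor of $cd$ and the five vertices are distinct. (If $ab$ meets $cd$ itself, take $u$ from a quarter along $cd$. That quarter cannot contain both $a$ and $b$.) Lemma 1.4 gives the first assertion. Now assume that both diagonals have at least four anchors.

**Case 1.** *The diagonals are disjoint.* Then $ab$ misses the boundary of $cdu$, so it crosses the interior transversally at a point $x$.

Let $u'$ be an anchor of $ab$ other than $c,d,u$. The triangles $abu'$ and $cdu$ meet in a segment that starts at $x$ and leaves the line $ab$. Its other end lies on an edge of one of the triangles. This edge cannot be short, so it is $cd$. Thus $cd$ meets $abu'$, and $u'$ lies in the wedge along $ab$ spanned by $c$ and $d$. By Lemma A.1 there is at most one such $u'$. So the anchors of $ab$ are exactly $c,d,u,u'$.

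Since $cd$ meets $abu'$, the same argument applies with the diagonals interchanged. It shows that $cd$ has at most one anchor other than $a,b,u'$, and $u$ is one. So the anchors of $cd$ are exactly $a,b,u,u'$. The pairs $\{a,b\}$, $\{c,d\}$, $\{u,u'\}$ form an octahedron.

**Case 2.** *The diagonals cross at a point $x$.* Apply Lemma A.1 to the two closed half-spaces bounded by their plane. Each diagonal has exactly four anchors, with one strictly on each side of the plane.

Suppose that the anchor $u'$ of $ab$ and the anchor $u''$ of $cd$ on the same side were distinct. The triangles $abu'$ and $cdu''$ would then meet in a segment starting at $x$ and ending off the plane. Its end would lie on a short edge, which is impossible. So the anchors coincide on each side, and again we have an octahedron. ∎

**Proposition A.3.** *The $Q$-system is a system.*

*Proof.* By the Corollary to Lemma 1.3 and the exclusion of blocked diagonals, it is enough to show that two rivals are never both selected.

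A selected diagonal with a rival and at most three anchors is of kind (d). Its anchors are the endpoints of the rival in (d) and the common anchor. Only one pair among these three is not joined by a short edge, so by Lemma A.2 it has no other rival. That rival has three anchors as well. It could therefore be selected only by (d), which takes just one of the two.

If two rivals both have at least four anchors, they belong to one octahedron by Lemma A.2. They have no further anchors, so neither belongs to another octahedron. Only (b) applies, and it selects at most one of them. ∎

## Appendix 2. Compatibility Notes

Statement numbers from [FH] refer to the arXiv version.

A simplex whose longest edge has length exactly $2.51$ satisfies both definitions in [FH]. As in [L], we count it as a quasi-regular tetrahedron and not as a quarter. Tips are attached to negatively oriented faces, the situation for which [FH, Section 2] introduces them.

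The three scoring rules at an endpoint of a diagonal are those of the context $(2,1)$, the context $(4,0)$, and the other contexts of [FH]. In the selection rule, (c) and (d) restate Cases 1 and 2 of [FH, Section 1]. The diagonals of an isolated pair satisfy none of (a)–(d), and are omitted, as they are in [FH].

Our Lemmas 1.3 and 1.4 supply what the reduction needs from Lemmas 1.2–1.5 of [FH]. Nothing corresponding to Lemma 2.2 of [FH], Lemmas 3.4 and 3.6 of [I], or Lemma 2.2 of [II] is required. The remark in the proof of our Lemma 2.1, that an edge is covered by the Voronoi cells of its endpoints, also occurs in the proof of [II, Lemma 2.2].
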